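\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\Ul{\operatorname{Ul}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Spec{\operatorname{Spec}}
\def\rank{\operatorname{rank}}
\def\H{\operatorname{H}}

\begin{document}

\title{Ulrich modules, representations of algebras, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

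\begin{abstract}
To every finitely presented associative algebra $\Lambda$ over an algebraically closed field we attach a two-dimensional Cohen--Macaulay local domain whose Ulrich modules have ranks exactly twice the dimensions of the representations of $\Lambda$. It follows that no algorithm decides whether a Cohen--Macaulay local ring has an Ulrich module, even among Gorenstein domains of dimension two. Further applications concern the least rank of an Ulrich module, the splitting of short exact sequences of Ulrich modules, lim Ulrich sequences, and reduction to positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A maximal Cohen--Macaulay module $M$ over a local ring $(R,\m,k)$ needs at most $e(M)$ generators, where $e(M)$ is its multiplicity. It is called \emph{Ulrich} when $\mu(M)=e(M)$. Dao, Dey and Dutta \cite[Corollary 4.7, Lemma 5.2.2]{ddd} showed that the Ulrich modules form an exact category $\Ul(R)$, whose $\Ext^1$ consists of the extensions on which $\mu$ is additive.

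This paper is about the most basic questions on that category. For which Cohen--Macaulay rings is it non-zero? How large is its smallest non-zero object? When do all its short exact sequences split?

In dimension one the category is well understood. It is the category of maximal Cohen--Macaulay modules over the blow-up of $\m$ (\cite[Theorem 4.6]{dms}), so it is never zero. Its $\Ext^1$ is computed in \cite[Section 5.2]{ddd}, and vanishes exactly when the blow-up is regular (\cite[Theorem 1.2]{split}).

In higher dimension, Ulrich \cite{ul} asked in 1984 whether every Cohen--Macaulay local ring has a non-zero Ulrich module. The answer is yes for rings of minimal multiplicity and two-dimensional standard graded domains (\cite{bhu}), and for strict complete intersections (\cite{hub}). Yhee \cite{yhee} found local domains, not Cohen--Macaulay, without Ulrich modules. Iyengar, Ma and Walker \cite{imw} then answered Ulrich's question in the negative, with examples of dimension two. The corresponding question of Eisenbud and Schreyer \cite{es} for projective varieties was recently answered in the negative by Anghel \cite{anghel}.

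What remains of the problem is to find a criterion that separates the rings with Ulrich modules from those without. We show that already in dimension two this is as hard as the representation theory of arbitrary algebras. Here is our main result.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and $\Lambda$ a finitely presented associative $k$-algebra. There is a positively graded Cohen--Macaulay $k$-domain $R$ of dimension two, with homogeneous maximal ideal $\m$, such that for every $n\ge1$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $R_\m$ has an Ulrich module of rank $n$.
\item The completion $\widehat R$ has an Ulrich module of rank $n$.
\item $n$ is even and $\Lambda$ has a representation of dimension $n/2$.
\end{enumerate}
Moreover, $R$ has a finite graded extension $R'$ which is a Gorenstein domain, and whose local ring at the homogeneous maximal ideal has a non-zero Ulrich module if and only if $\Lambda$ has a non-zero finite dimensional representation.
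\end{theorem}

The construction is effective. Combined with a theorem of Bridson and Wilton \cite{bw} on finitely presented groups, it shows that there can be no computable criterion.

\begin{theorem}\label{undec}
Let $k$ be the algebraic closure of $\mathbb Q$ or of $\mathbb F_p$. There is no algorithm that takes a presentation of a positively graded Gorenstein $k$-domain of dimension two, and decides whether its local ring at the homogeneous maximal ideal has a non-zero Ulrich module. Among such rings that do have one, the least rank of a non-zero Ulrich module is not bounded by any computable function of the presentation.
\end{theorem}

Dimension two is the smallest possible here, and the same statement follows in each higher dimension (Remark \ref{higher}). Other choices of $\Lambda$ give other phenomena.

\begin{theorem}\label{apps}
Among two-dimensional Cohen--Macaulay local domains, the following hold.
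\begin{enumerate}[\rm(1)]
\item It is undecidable whether $\Ext^1_{\Ul(R)}(-,-)=0$, that is, whether $R$ is Ulrich split in the sense of \cite{split}.
\item In characteristic zero there is a ring that has no non-zero Ulrich module, but has maximal Cohen--Macaulay modules $N_1,N_2,\dots$ of unbounded rank with $e(N_i)-\mu(N_i)$ bounded.
\item In characteristic zero there is a ring that has no non-zero Ulrich module, while for all large $p$ its reductions to characteristic $p$ have Ulrich modules, of least positive rank $2p$.
\end{enumerate}
\end{theorem}

The modules in (2) form a lim Ulrich sequence in the sense of Ma \cite{ma}. So such a sequence need not produce an Ulrich module, even when all its members are maximal Cohen--Macaulay.

Several ideas that we use have earlier sources. Ulrich modules over a graded hypersurface are representations of a generalized Clifford algebra, by Van den Bergh \cite{vdb} and Backelin--Herzog \cite{bah}. Those algebras always have finite dimensional representations, and our task is to impose arbitrary further relations on them. The cyclic product of unipotent matrices in Section \ref{sec3} is in the spirit of branching programs \cite{bc}. Obstructions to Ulrich modules that come from associated graded modules appear in \cite{imw}, and the semistability of Ulrich bundles on curves goes back to \cite{es}. We know of no earlier universality or undecidability result for Ulrich modules. We now describe the organization of the paper.

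Section \ref{sec2} collects preliminaries.

Section \ref{sec3} encodes $\Lambda$ in a hypersurface $T$ of large dimension and an ideal $I$ of $T$. The representations of $\Lambda$ then govern the $I$-Ulrich modules of $T$; see Proposition \ref{ideal} and Corollary \ref{iul}.

Section \ref{sec4} passes from the pair $(T,I)$ to the maximal ideal of a Cohen--Macaulay ring of dimension two. We restrict $T$ to the cone over an elliptic curve and twist it by line bundles. The elements of $T$ outside $I$ are twisted by non-trivial line bundles of degree zero. They then have no global sections, and yet act with constant rank on the bundle attached to any Ulrich module. The elements of $I$ are twisted by line bundles of degree one, and semistability forces them to act as zero.

Section \ref{sec5} proves the three theorems above.

\section{Preliminaries on Ulrich modules, curves and presentations}\label{sec2}

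Throughout, $k$ is an algebraically closed field. Associative algebras and their modules are unital, and a \emph{representation} is a module of finite dimension over $k$. Modules over commutative rings are finitely generated. A \emph{positively graded} ring is a finitely generated graded commutative $k$-algebra $R=\bigoplus_{i\geq 0}R_i$ with $R_0=k$. Unless otherwise stated, an Ulrich module over such a ring means one over its localization at $\m=R_{>0}$.

\begin{chunk}\label{red}
Let $J$ be a parameter ideal that is a reduction of $\m$, and let $N$ be maximal Cohen--Macaulay. Then $e(N)$ is the length of $N/JN$. Hence $N$ is Ulrich if and only if $\m N=JN$.

In a positively graded ring, let $J$ be generated by a homogeneous system of parameters all of degree $r$. Then every homogeneous element of degree at least $r$ is integral over $J$. Indeed, it satisfies a homogeneous monic equation over the subalgebra generated by the parameters, and the $i$-th coefficient lies in $J^i$ for degree reasons.
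\end{chunk}

\begin{chunk}\label{curve}
Let $C$ be an elliptic curve over $k$ with function field $K$. For a divisor $G$ write $L(G)=\H^0(C,\O(G))\subseteq K$. Fix a divisor $H$ of degree at least $3$ and an indeterminate $\xi$. The ring
$$S=\bigoplus_{j\ge0}L(jH)\xi^j$$
is a two-dimensional Cohen--Macaulay domain generated by $L(H)\xi$. Fix a system of parameters $\theta_1,\theta_2\in L(H)\xi$. It defines a finite map $C\to\mathbb P^1$. Call a coherent sheaf on $C$ \emph{acyclic} if $\H^0$ and $\H^1$ vanish. We use the following standard facts; for (c), see \cite[Chapter 5]{lp}.
\begin{enumerate}[\rm(a)]
\item For a vector bundle $\U$, the $S$-module $\bigoplus_{j\in\mathbb Z}\H^0(\U(jH))\xi^j$ is free of rank $\deg H\cdot\rank\U$ over $k[\theta_1,\theta_2]$.
\item A coherent sheaf $\U$ is acyclic if and only if its direct image on $\mathbb P^1$ is a sum of copies of $\O(-1)$. In that case the module in (a) has a basis in the part with $j=1$. Also $\U$ is then a vector bundle of degree zero, and it is semistable, since a subsheaf of positive degree would have a section. Every non-trivial line bundle of degree zero is acyclic.
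\item A morphism between semistable bundles is zero if the source has larger slope. It has the same rank at all points if the slopes are equal.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{free}
Let $V$ be a finite dimensional module over $k[x_1,\dots,x_j]/(x_1^r,\dots,x_j^r)$. The socle of this ring is spanned by $(x_1\cdots x_j)^{r-1}$. So elements of $V$ whose multiples by this monomial are linearly independent generate a free submodule. Hence $V$ is free if and only if $(x_1\cdots x_j)^{r-1}$ acts on $V$ with rank $(\dim V)/r^j$.
\end{chunk}

Next we put presentations in a convenient form. Given symbols $y_1,\dots,y_m$ and a subset $J=\{\sigma_1<\dots<\sigma_s\}$ of $\{1,\dots,m\}$, write $y_J=y_{\sigma_s}\cdots y_{\sigma_1}$, with $y_\emptyset=1$.

\begin{lem}\label{pres}
Let $\Lambda$ be a finitely presented $k$-algebra. The matrix algebra $\Gamma=M_2(\Lambda)$ has a presentation with generators $y_1,\dots,y_m$, where $m\geq2$, and finitely many relations of the form
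$$\rho=\sum_{J}c_{\rho,J}\,y_J\qquad(c_{\rho,J}\in k),$$
such that $y_\sigma^2=0$ in $\Gamma$ for all $\sigma$.
\end{lem}

\begin{proof}
Let $a_1,\dots,a_s$ generate $\Lambda$. Then $\Gamma$ is generated by the square-zero matrices $\epsilon=E_{12}$, $\epsilon'=E_{21}$ and $\alpha_i=a_iE_{12}$. Defining relations are
$$\epsilon^2=\epsilon'^2=0,\qquad \epsilon\epsilon'+\epsilon'\epsilon=1,\qquad \alpha_i=\epsilon\epsilon'\alpha_i\epsilon'\epsilon,$$
together with the relations of $\Lambda$, in which $a_i$ is replaced by $\alpha_i\epsilon'$ and $1$ by $\epsilon\epsilon'$.

Let $l$ bound the lengths of the words in these relations. Write the list of generators $l$ times in a row, and add the relations that identify the copies of each generator. In each word, take the $i$-th letter from the right from the $i$-th copy of the list. The word is then of the form $y_J$.
\end{proof}

Note that $\Gamma$ has a representation of dimension $n$ if and only if $n$ is even and $\Lambda$ has one of dimension $n/2$.

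We finish this section with a way to pass to Gorenstein rings. The ring used is one of those studied in \cite{bds}.

\begin{lem}\label{gor}
Let $R$ be a positively graded Cohen--Macaulay domain with a non-zero homogeneous element $b$ of odd degree. Then $R$ has a finite graded extension $R'$ which is a Gorenstein domain and has the following properties.
\begin{enumerate}[\rm(1)]
\item If $R$ has an Ulrich module of rank $n$, then so does $R'$.
\item An Ulrich $R'$-module of rank $n$ is an Ulrich $R$-module of rank $2n$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homogeneous ideal $\omega\subseteq\m$ isomorphic to the canonical module, and set
$$R'=R\oplus\omega t\subseteq R[t]/(t^2-b).$$
It is positively graded once all degrees are doubled. Comparing terms of top degree shows that $b$ is not a square in the fraction field of $R$. So $R'$ is a domain. It is Cohen--Macaulay, and the projection $R'\to\omega$ freely generates the $R'$-module $\Hom_R(R',\omega)\cong\omega\oplus R$. So $R'$ is Gorenstein.

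The maximal ideal is $\m'=\m\oplus\omega t$. Since $(\omega t)^2\subseteq\m^2$, a minimal reduction $J$ of $\m$ generates a reduction of $\m'$. Now (2) follows from \ref{red}. For (1), let $N$ be Ulrich over $R$ and put $N'=N\otimes_R R[t]/(t^2-b)$. Then $\m'N'=\m N'=JN'$.
\end{proof}

\section{From algebras to Ulrich modules over a hypersurface}\label{sec3}

Fix $\Lambda$, and a presentation of $\Gamma=M_2(\Lambda)$ as in Lemma \ref{pres}. In this section we translate the relations of $\Gamma$, first into conditions on the powers of one linear matrix, and then into an ideal.

\subsection{Linear matrices}
Put $h=4m$ and $d=8m$. Let $P$ be the standard graded polynomial ring in the $d$ variables
$$\ell_0,\dots,\ell_{h-1},\qquad t_0,\dots,t_{2m-1},\qquad u_1,\dots,u_m,\qquad v_1,\dots,v_m .$$
When their roles do not matter we call them $x_1,\dots,x_d$.

Consider the cycle with vertex set $\mathbb Z/h$, in which edge $i$ joins $i$ and $i+1$. We say that edge $2j$ \emph{carries} $t_j$, and that the edges $2\sigma-1$ and $h+1-2\sigma$ each carry $u_\sigma$ and $v_\sigma$. The variables other than the $\ell_i$ are the \emph{edge variables}. Set
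$$q=t_0\cdots t_{2m-1}u_1^2\cdots u_m^2,\qquad f=\prod_{i=0}^{h-1}(z-\ell_i)-q,$$
and, for $J\subseteq\{1,\dots,m\}$,
$$q_J=t_0\cdots t_m\prod_{\sigma\in J}v_\sigma\prod_{\sigma\notin J}u_\sigma .$$
Thus $f\in P[z]$ is homogeneous of degree $h$, and $q_J$ has degree $2m+1$.

\begin{dfn}\label{tests}
A \emph{pencil} on a finite dimensional vector space $U$ is an element $Z=\sum_x Z_x\,x$ of $\End(U)\otimes P_1$, where $x$ runs over the variables. A \emph{test} is a pair $(\lambda,g)$, where $g\in P[z]$ is homogeneous of some degree $j$ and $\lambda$ is a linear functional on $P_j$. Its \emph{value} at $Z$ is $\lambda(g(Z))\in\End(U)$, and $Z$ \emph{passes} the test if the value is zero.

Write $[x^\alpha]$ for the functional that extracts the coefficient of a monomial $x^\alpha$. We use the following finite list of tests, in which $i\neq j$ are vertices and $w$ is an edge variable.
\begin{enumerate}[\rm(T1)]
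\item $([\ell_i^2],\,z^2-\ell_iz)$, \ $([\ell_i\ell_j],\,z^2)$, \ $([\ell_i^2\ell_j],\,z^3)$, \ and $(\sum_i[\ell_i],\,z-\ell_0)$.
\item $([\ell_i^2w],\,z^3-\ell_iz^2)$; and $([\ell_i\ell_jw],\,z^3)$ unless $i$ and $j$ are the ends of an edge carrying $w$.
\item $([t_s^2],\,z^2)$ for $0\le s<2m$.
\item $(\sum_Jc_{\rho,J}[q_J],\,z^{2m+1})$ for each relation $\rho$ of $\Gamma$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{blocks}
Let $Z$ be a pencil on $U$, and put $e_i=Z_{\ell_i}$. Then $Z$ passes {\rm(T1)} and {\rm(T2)} if and only if the $e_i$ are orthogonal idempotents with sum $1$, and for each edge variable $w$ one has $e_jZ_we_i=0$ unless $i$ and $j$ are the two ends of an edge carrying $w$.
\end{lem}

\begin{proof}
The tests (T1) say that
$$e_i^2=e_i,\qquad e_ie_j+e_je_i=0,\qquad e_i^2e_j+e_ie_je_i+e_je_i^2=0,\qquad \sum_ie_i=1 .$$
The first three equations give $e_ie_je_i=0$. Multiplying the second by $e_i$ on the left then gives $e_ie_j=0$. The converse is clear. For orthogonal idempotents, the values of the tests (T2) are $e_iZ_we_i$ and $e_iZ_we_j+e_jZ_we_i$.
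\end{proof}

\begin{chunk}\label{walks}
Suppose that $Z$ passes (T1) and (T2), and let $x^\alpha$ be a monomial of degree $j$ in the edge variables. The block $e_{i'}([x^\alpha]Z^j)e_i$ is a sum over the walks of length $j$ from $i$ to $i'$ in which each step is labelled by a variable carried by its edge, and the labels have product $x^\alpha$. Each such walk contributes the composite of the corresponding blocks.

We recall that a walk from $i$ to $i'$ in a cycle uses each edge of one of the two arcs joining $i$ and $i'$ an odd number of times, and each edge of the other arc an even number of times. When $i=i'$, the two arcs are the empty one and the whole cycle.
\end{chunk}

\begin{chunk}\label{constr}
Let $E$ be a finite dimensional vector space with square-zero endomorphisms $y_1,\dots,y_m$. We do not assume the relations of $\Gamma$. Let $E_0,\dots,E_{h-1}$ be copies of $E$, and define $X_i:E_i\otimes P\to E_{i+1}\otimes P$ by
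$$X_{2j}=t_j,\qquad X_{2\sigma-1}=u_\sigma+v_\sigma y_\sigma,\qquad X_{h+1-2\sigma}=u_\sigma-v_\sigma y_\sigma .$$
Let $Z(E)$ be the pencil on $\bigoplus_iE_i$ whose restriction to $E_i$ is $\ell_i+X_i$.
\end{chunk}

\begin{prop}\label{yes}
The pencil $Z=Z(E)$ satisfies $f(Z)=0$ and passes {\rm(T1)}, {\rm(T2)} and {\rm(T3)}. The value of the test {\rm(T4)} attached to $\rho$ has the same rank as $\rho(y_1,\dots,y_m)\in\End(E)$.
\end{prop}

\begin{proof}
We have $(u_\sigma-v_\sigma y_\sigma)(u_\sigma+v_\sigma y_\sigma)=u_\sigma^2$. Cancelling from the middle outwards gives $X_{h-1}\cdots X_0=q$. The $X_i$ are invertible over the fraction field of $P$, so every cyclic rotation of this product also equals $q$. On $E_i\otimes P$ the operator $Z-\ell_i$ is $X_i$. Applying $Z-\ell_i,Z-\ell_{i+1},\dots$ in turn, we get $\prod_j(Z-\ell_j)=q$ on $E_i\otimes P$. So $f(Z)=0$.

The tests (T1) and (T2) hold by Lemma \ref{blocks}, and (T3) is clear. Only forward walks contribute to $[q_J]Z^{2m+1}$. A forward walk of length $2m+1$ whose even edges are exactly $0,2,\dots,2m$ is the path from $0$ to $2m+1$, because $m\geq 2$. So $[q_J]Z^{2m+1}$ has a single block that can be non-zero, namely $y_J:E_0\to E_{2m+1}$.
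\end{proof}

The next proposition is the converse. In its proof the pencil separates into a part that runs forward around the cycle and a part that runs backward.

\begin{prop}\label{no}
Let $Z$ be a pencil on $U$ that satisfies $f(Z)=0$ and passes all the tests. Then $\Gamma$ has a representation of dimension $(\dim U)/h$.
\end{prop}

\begin{proof}
By Lemma \ref{blocks}, $U=\bigoplus_iU_i$ with $U_i=e_iU$. For an edge $i$, let $w$ be the variable $t_j$ or $u_\sigma$ that it carries, and put
$$a_i=e_{i+1}Z_we_i:U_i\to U_{i+1},\qquad b_i=e_iZ_we_{i+1}:U_{i+1}\to U_i .$$
By (T3), $a_ib_i=0$ and $b_ia_i=0$ when $i$ is even. The composites around the cycle are the endomorphisms
$$\phi_i=a_{i-1}\cdots a_{i+1}a_i,\qquad\psi_i=b_ib_{i+1}\cdots b_{i-1}$$
of $U_i$.

Setting all $\ell_i=0$ in $f(Z)=0$ gives $[q]Z^h=1$. A closed walk of length $h$ with label $q$ uses edge $0$ exactly once. By \ref{walks} it uses every edge an odd number of times, so it goes once around the cycle, forward or backward. Therefore
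$$\phi_i+\psi_i=1 .$$
If $i$ is even, then $a_i\psi_i=0$, and hence
\begin{equation}\label{absorb}
a_i\phi_i=a_i\qquad(i\text{ even}).
\end{equation}
In particular $\phi_i\psi_i=0$ for even $i$. For odd $i$ we have $\psi_i\phi_i=0$, as $b_{i-1}a_{i-1}=0$. So $\phi_i$ and $\psi_i$ are complementary idempotents for all $i$.

For $1\le i\le h-1$ put $\alpha_i=a_{i-1}\cdots a_0:U_0\to U_i$ and $\beta_i=a_{h-1}\cdots a_i:U_i\to U_0$. Then $\beta_i\alpha_i=\phi_0$ and $\alpha_i\beta_i=\phi_i$. Both are idempotent, so they have the same rank. In the same way the $\psi_i$ all have the same rank. Hence
\begin{equation}\label{dimU}
\dim U=h(\rank\phi_0+\rank\psi_0).
\end{equation}

For $1\le\sigma\le m$ put
$$c_\sigma=e_{2\sigma}Z_{v_\sigma}e_{2\sigma-1},\qquad \bar y_\sigma=\beta_{2\sigma}\,c_\sigma\,\alpha_{2\sigma-1}\in\End(U_0).$$
By \eqref{absorb} we have $\alpha_{2\sigma-1}\phi_0=\alpha_{2\sigma-1}$ and $\phi_0\beta_{2\sigma}=\beta_{2\sigma}\phi_{2\sigma}=\beta_{2\sigma}$. So $\bar y_\sigma$ lies in $\phi_0\End(U_0)\phi_0=\End(W)$, where $W=\phi_0U_0$. For $\sigma<\sigma'$, \eqref{absorb} also gives
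$$\alpha_{2\sigma'-1}\beta_{2\sigma}=a_{2\sigma'-2}\cdots a_{2\sigma}\phi_{2\sigma}=a_{2\sigma'-2}\cdots a_{2\sigma}.$$
It follows that $\bar y_J=\beta_{2m+1}\gamma_J$, where $\gamma_J$ is obtained from the product $a_{2m}\cdots a_0$ by replacing $a_{2\sigma-1}$ with $c_\sigma$ for each $\sigma\in J$. This holds also for $J=\emptyset$, where both sides are the identity $\phi_0$ of $W$.

A walk of length $2m+1$ from $0$ to $2m+1$ with label $q_J$ uses edge $0$ once. By \ref{walks} it is the path along the edges $0,1,\dots,2m$, and its labels are determined by $J$. So $\gamma_J=e_{2m+1}([q_J]Z^{2m+1})e_0$. Now (T4) gives $\sum_Jc_{\rho,J}\bar y_J=0$ for each $\rho$. Thus $W$ is a representation of $\Gamma$ of dimension $\rank\phi_0$.

The transposed pencil on $U^*$ satisfies the same hypotheses, since transposition commutes with taking powers of $Z$. Its idempotent $\phi_0$ is the transpose of $\psi_0$. So $\Gamma$ also has a representation of dimension $\rank\psi_0$. By \eqref{dimU}, the direct sum of the two has the required dimension.
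\end{proof}

\subsection{The ideal of tests}
Fix an integer $r>h$ that is not divisible by the characteristic of $k$, and set
$$T=P[z]/(f),\qquad Q=(x_1^r,\dots,x_d^r)P,\qquad B=P/Q,\qquad \Pi=(x_1\cdots x_d)^{r-1}.$$
The ring $T$ is standard graded and free of rank $h$ over $P$. Put $\kappa=\deg\Pi=d(r-1)$.

For a functional $\lambda$ on $P_j$ with $j<r$, put $\lambda^\vee=\sum_{|\alpha|=j}\lambda(x^\alpha)\,\Pi/x^\alpha$. Then
\begin{equation}\label{dual}
\lambda^\vee F\equiv\lambda(F)\,\Pi\pmod Q\quad\text{for }F\in P_j,\qquad\text{and}\qquad\lambda^\vee P_{>j}\subseteq Q.
\end{equation}

\begin{dfn}\label{defI}
Let $I$ be the ideal of $T$ generated by $Q$, by $\Pi z$, and by the elements $\lambda^\vee g$ for the tests $(\lambda,g)$ of Definition \ref{tests}. For a graded $T$-module $M$ put
$$\delta(M)=\dim_k IM/QM .$$
\end{dfn}

The generators of $I$ other than those of $Q$ have degree $\kappa$ or $\kappa+1$. The ring $T/QT$ vanishes in degrees above $\kappa+h-1$, and $\kappa+h-1<2\kappa$. Hence
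\begin{equation}\label{Iprop}
I^2\subseteq QT,\qquad\text{and $I/QT$ lives in degrees at least }\kappa\geq r .
\end{equation}

\begin{prop}\label{ideal}
\begin{enumerate}[\rm(1)]
\item Let $E$ be as in {\rm\ref{constr}}. There is a graded $T$-module $M(E)$, free of rank $h\dim E$ over $P$, with $\delta(M(E))\le\sum_\rho\rank\rho(y_1,\dots,y_m)$. In particular $\delta(M(E))=0$ if $E$ is a representation of $\Gamma$.
\item If $V$ is a $T/I$-module that is free over $B$, then $\Gamma$ has a representation of dimension $(\rank_BV)/h$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $U=\bigoplus_iE_i$, and let $z$ act on $M=U\otimes P$ by $Z=Z(E)$. This is a $T$-module by Proposition \ref{yes}. On $M/QM=U\otimes B$ the element $\Pi z$ acts as zero. By \eqref{dual}, $\lambda^\vee g$ acts as $\lambda(g(Z))\otimes\Pi$. The image of this map lies in $U\otimes\Pi$, which is killed by $z$ and by all the $x_i$. So $IM/QM$ is the sum of these images, and Proposition \ref{yes} gives the bound.

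(2) Write $V=U\otimes B$. The action of $z$ is $B$-linear, so it is a sum $Z^{(0)}+Z^{(1)}+\cdots$ with $Z^{(j)}\in\End(U)\otimes B_j$. Since $\Pi z$ acts as zero, $Z^{(0)}=0$. Thus a form $g\in P[z]$ of degree $j$ acts as $g(Z^{(1)})$ plus terms of degree greater than $j$. Taking $g=f$ and using $B_h=P_h$, we get $f(Z^{(1)})=0$. For a test $(\lambda,g)$, \eqref{dual} shows that $\lambda^\vee g$ acts as $\lambda(g(Z^{(1)}))\otimes\Pi$. So the pencil $Z^{(1)}$ passes all the tests, and Proposition \ref{no} applies.
\end{proof}

This already settles the existence problem for the categories $\Ul_I$ of \cite{dms,ddd}. These consist of the maximal Cohen--Macaulay modules $M$ for which the length of $M/IM$ equals $e(I,M)$.

\begin{cor}\label{iul}
The hypersurface $T$, localized at its homogeneous maximal ideal, has a non-zero $I$-Ulrich module if and only if $\Lambda$ has a non-zero representation.
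\end{cor}

\begin{proof}
By \eqref{Iprop} and \ref{red}, $QT$ is a reduction of $I$. So a maximal Cohen--Macaulay module $M$ is $I$-Ulrich exactly when $IM=QM$. Such an $M$ is free over the localization of $P$, so $M/QM$ is free over $B$. Now apply both parts of Proposition \ref{ideal}.
\end{proof}

\section{Twisting on an elliptic curve and rings of dimension two}\label{sec4}

Hypersurfaces always have Ulrich modules with respect to the maximal ideal (\cite{hub}), so $T$ itself cannot serve in Theorem \ref{main}. In this section we build from $(T,I)$ a ring whose maximal ideal imposes the same conditions as $I$.

\subsection{The construction}
Let $C$ be an elliptic curve over $k$. Choose points $o,o'\in C$ such that the divisor $D=o'-o$ satisfies
\begin{equation}\label{order}
\O(jD)\not\cong\O\qquad\text{for }1\le j\le\kappa+h .
\end{equation}
This is possible because $C$ has points of arbitrarily large order. Put $H=(2d+3)o$, and let $K$, $S$, $\theta_1$, $\theta_2$ be as in \ref{curve}.

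Choose distinct points $p_1,\dots,p_d$ different from $o$ and $o'$. Choose
$$s_1,\dots,s_d\in L(H-rD-2o)$$
such that $s_i(p_i)\neq0$ and $s_i$ has a simple zero at $p_j$ for all $j\neq i$. Such functions exist because $H-rD-2o-2\sum_jp_j$ has degree one, so that its $\H^1$ vanishes.

Let $A=k[x_1^r,\dots,x_d^r]\subseteq P$. Give $\xi$ degree $r$, and make $K[\xi]$ a graded $A$-algebra by
$$x_i^r\longmapsto s_i\xi .$$

\begin{dfn}\label{twist}
Let $M$ be a graded $T$-module that is free over $A$. Choose a homogeneous $A$-basis $(m_c)$ of $M$, part of which maps to a $k$-basis of $IM/QM$. Put $\varepsilon_c=1$ for the elements of that part and $\varepsilon_c=0$ for the others. Write $|m_c|$ for the degree of $m_c$, and put
$$G_c=|m_c|D+\varepsilon_co .$$
For a semistable vector bundle $\U$ of degree zero on $C$, with generic fibre $\U_K$, set
$$N(M,\U)=\bigoplus_c\bigoplus_{j\ge0}\H^0\big(\U(G_c+jH)\big)\,m_c\xi^j\ \subseteq\ \U_K\otimes_K(M\otimes_AK[\xi]).$$
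We write $N(M,\U)_{(j)}$ for the sum of the terms with a given exponent $j$.

For $M=T$ we denote the basis by $(\tau_i)$, with $\tau_0=1$, and we use the notation $\varepsilon_i$ and $G_i$. We define
$$R=N(T,\O_C)=\bigoplus_i\bigoplus_{j\geq0}L(G_i+jH)\,\tau_i\xi^j\ \subseteq\ T\otimes_AK[\xi].$$
\end{dfn}

\begin{lem}\label{ring}
$R$ is a positively graded Cohen--Macaulay ring of dimension two, finite over $S$. Each $N(M,\U)$ is a graded maximal Cohen--Macaulay $R$-module. The ideal $(\theta_1,\theta_2)$ is a reduction of $\m=R_{>0}$.
\end{lem}

\begin{proof}
Write $\tau_im_c=\sum_{c'}a_{c'}m_{c'}$, and suppose $a_{c'}\neq0$. Then $a_{c'}$ is a form of some degree $n$ in $x_1^r,\dots,x_d^r$, where $|\tau_i|+|m_c|=|m_{c'}|+rn$. Its image in $K[\xi]$ lies in $L(n(H-rD-2o))\xi^n$, and
$$G_i+G_c+n(H-rD-2o)=G_{c'}+nH+(\varepsilon_i+\varepsilon_c-2n-\varepsilon_{c'})o .$$
So $R\cdot N(M,\U)\subseteq N(M,\U)$ follows once we show
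\begin{equation}\label{eps}
\varepsilon_i+\varepsilon_c\le 2n+\varepsilon_{c'} .
\end{equation}
This is clear if $n\geq1$. If $n=0$, then $\tau_im_c\notin QM$, so $\varepsilon_i+\varepsilon_c\le1$ by \eqref{Iprop}. If this sum is $1$, then $\tau_im_c\in IM$, and so $\varepsilon_{c'}=1$. This proves \eqref{eps}. Taking $M=T$ shows that $R$ is a ring. Its summand with $i=0$ is $S$.

For $j<0$ the bundle $\U(G_c+jH)$ is semistable of negative slope, so it has no sections. Thus \ref{curve}(a) shows that $R$ and $N(M,\U)$ are finite free modules over $k[\theta_1,\theta_2]$.

If $i\neq0$ and $\varepsilon_i=0$, then $L(G_i)=0$ by \eqref{order}. Therefore
\begin{equation}\label{maxideal}
\m=\bigoplus_{\varepsilon_i=1}L(G_i)\tau_i\ \oplus\ \bigoplus_{j\geq1}R_{(j)} .
\end{equation}
By \eqref{Iprop}, $\m$ lives in degrees at least $r$. The $\theta_i$ have degree $r$, so the last assertion follows from \ref{red}.
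\end{proof}

\begin{lem}\label{domain}
$R$ is a domain, of rank $hr^d$ over $S$.
\end{lem}

\begin{proof}
Let $F=K(\xi)$, the fraction field of $S$. Then $R\otimes_SF=T\otimes_AF=F'[z]/(f)$, where
$$F'=F[x_1,\dots,x_d]/(x_i^r-s_i\xi\mid 1\le i\le d).$$
This algebra has dimension $hr^d$ over $F$, and we must show that it is a field.

Let $\nu_0$ be the $\xi$-adic valuation of $F$. Let $\nu_j$ be the Gauss extension to $F$ of the order of vanishing at $p_j$, so that $\nu_j(\xi)=0$. Then $(\nu_0-\nu_j)(s_i\xi)$ is $1$ for $i=j$ and $0$ otherwise. So the classes of the $s_i\xi$ generate a copy of $(\mathbb Z/r)^d$ in $F^\times/(F^\times)^r$. By Kummer theory $F'$ is a field.

Take $j$ with $x_j=t_0$, and fix $i_0\neq j$. The field $F'$ is generated over $F$ by $x_{i_0}$, which is an $r$-th root of a uniformizer of $\nu_j$, and by $x_j$ and the $x_i/x_{i_0}$ with $i\neq j$, which are $r$-th roots of units. Since $r$ is invertible in $k$, the ramification index over $\nu_j$ is $r$. So $F'$ has a valuation $\nu$ with value group $\mathbb Z$ such that $\nu(t_0)=0$ and all other variables have value $1$. Then $\nu(q)=h-1$.

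Extend $\nu$ to a field that contains a root $z$ of $f$. We have $\sum_i\nu(z-\ell_i)=h-1$. This forces $\nu(z)<1$, and then $\nu(z)=(h-1)/h$. So $z$ has degree at least $h$ over $F'$, and $f$ is irreducible.
\end{proof}

\subsection{Producing Ulrich modules}

\begin{prop}\label{suff}
There is a constant $c_0$, depending only on $R$, with the following property. Let $M$ and $\U$ be as in Definition \ref{twist}, and assume that $\U(|m_c|D)$ is acyclic for every $c$. Then $N=N(M,\U)$ satisfies
$$\rank_RN=\frac{\rank\U\cdot\rank_PM}{h}\qquad\text{and}\qquad e(N)-\mu(N)\le c_0\,\delta(M)\rank\U .$$
In particular, $N$ is Ulrich if $\delta(M)=0$.
\end{prop}

\begin{proof}
The rank of $N$ over $S$ is $\rank\U\cdot r^d\rank_PM$, so the first formula follows from Lemma \ref{domain}.

Put $\delta'=\delta(M)\rank\U$. Write $N=N'\oplus N''$, where $N'$ is the sum of the terms with $\varepsilon_c=0$ and $N''$ is the sum of the others. By \ref{curve}(b), $N'_{(0)}=0$ and $\dim N'_{(1)}$ is the rank of $N'$ over $k[\theta_1,\theta_2]$. The multiplicity of $N$ is its rank over $k[\theta_1,\theta_2]$, so
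$$e(N)=\dim N'_{(1)}+\delta'\deg H .$$
When $\varepsilon_c=1$, the bundle $\U(G_c)$ is semistable of slope one. Hence $\dim N_{(0)}=\delta'$.

Let $\operatorname{pr}:N\to N'_{(1)}$ be the projection. We claim that $\operatorname{pr}(\m N_{(j)})=0$ for $j\geq1$. We use \eqref{maxideal}. Multiplication by $R_{(j')}$ raises the exponent of $\xi$ by at least $j'$, which deals with $j'\geq1$. Now let $\varepsilon_i=1$. In the notation of the proof of Lemma \ref{ring}, each term of $\tau_im_c$ has either $n\geq1$ or $\varepsilon_{c'}=1$. In the first case the exponent of $\xi$ rises, and in the second the term lies in $N''$. This proves the claim.

Thus $\operatorname{pr}(\m N)\subseteq\operatorname{pr}\big((R_{(0)}+R_{(1)})N_{(0)}\big)$, and so
$$\mu(N)=\dim N/\m N\ \geq\ \dim N'_{(1)}-(\dim R_{(0)}+\dim R_{(1)})\,\delta' .$$
We may take $c_0=\deg H+\dim R_{(0)}+\dim R_{(1)}$.
\end{proof}

Note that all but finitely many line bundles $\U$ of degree zero satisfy the hypothesis of Proposition \ref{suff} for a given $M$.

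\subsection{Recovering representations}
We now show that an arbitrary Ulrich module, graded or not, yields a module as in Proposition \ref{ideal}(2). The completion $\widehat R$ is a domain, because $R$ is a positively graded domain.

\begin{prop}\label{nec}
If $\widehat R$ has an Ulrich module $N$ of rank $n$, then there is a $T/I$-module that is free of rank $hn$ over $B$.
\end{prop}

\begin{proof}
Let $\n$ be the maximal ideal of $\widehat S$. By \ref{red} and Lemma \ref{ring},
\begin{equation}\label{ulr}
\m N=\n N=(\theta_1,\theta_2)N .
\end{equation}

\emph{Step 1: a semistable bundle.} The blow-up of the vertex of $\Spec S$ is $\Spec_C\big(\bigoplus_{j\geq0}\O(jH)\xi^j\big)$, and its exceptional divisor is the zero section $C$. Let $Y$ be its base change to $\Spec\widehat S$. For a closed point $p\in C$, the ring $\O_{Y,p}$ is regular of dimension two and contains $\O_{C,p}$. Its maximal ideal is $(\pi,\eta)$, where $\pi$ is a uniformizer of $\O_{C,p}$ and $\eta$ generates $\O(H)_p\,\xi$. Moreover $\n\O_{Y,p}=\eta\O_{Y,p}$.

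Let $\F$ be the coherent sheaf on $Y$ defined by the Rees module $\bigoplus_j\n^jN$. Its stalk $\F_p$ is the submodule $\O_{Y,p}N$ of the generic fibre of $N$. Its restriction $\E$ to $C$ is the sheaf associated with $\operatorname{gr}_\n N$.

The sequence $\theta_1,\theta_2$ is $N$-regular. So by \eqref{ulr}, $\operatorname{gr}_\n N$ is free over $k[\theta_1,\theta_2]$ on generators in filtration degree zero. By \ref{curve}(b), $\E(-H)$ is acyclic and $\E$ is a semistable vector bundle. The element $\eta$ is regular on $\F_p$, and $\F_p/\eta\F_p=\E_p$ is free over $\O_{C,p}$. Hence $\F_p$ is free over $\O_{Y,p}$, and
$$\rank\E=\rank_{\widehat S}N=nhr^d .$$

\emph{Step 2: the action of $T$.} Let $\varphi\in\O(G_i)_p$. The line bundle $\O(G_i+H)$ is globally generated, so $\eta\varphi\tau_i$ is an $\O_{C,p}$-linear combination of elements of $L(G_i+H)\tau_i\xi\subseteq\m$. By \eqref{ulr} we have $\m\F_p=\eta\F_p$. Cancelling $\eta$, we get $\varphi\tau_i\F_p\subseteq\F_p$. So multiplication by $\tau_i$ induces a morphism
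$$\bar\tau_i:\E(G_i)\longrightarrow\E .$$
If $\varepsilon_i=1$, the source has larger slope than the target, and $\bar\tau_i=0$ by \ref{curve}(c).

The points $p_j$ lie outside the supports of $H$ and of the $G_i$. So at $p_j$ we may take $\varphi=1$ and $\eta=\xi$. Thus $\F_{p_j}$ is a $T$-module, on which $x_i^r$ acts as $s_i\xi$. The fibre
$$V_j=\F_{p_j}/(\pi,\xi)\F_{p_j}$$
of $\E$ at $p_j$ is killed by $Q$, and by all $\tau_i$ with $\varepsilon_i=1$. Hence it is a $T/I$-module.

A homogeneous element of $T$ of degree $a$ is congruent modulo $I$ to a $k$-linear combination of the $\tau_i$ with $|\tau_i|=a$ and $\varepsilon_i=0$. So its actions on $V_1,\dots,V_d$ are fibres of a single morphism $\E(aD)\to\E$, whose source and target have the same slope. By \ref{curve}(c):
\begin{equation}\label{const}
\text{each homogeneous element of $T$ acts on $V_1,\dots,V_d$ with the same rank.}
\end{equation}

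\emph{Step 3: freeness.} Put $B_j=k[x_1,\dots,x_j]/(x_1^r,\dots,x_j^r)$ for this step, with $B_0=k$. We show by induction on $j$ that $V_1,\dots,V_d$ are all free over $B_j$. By \eqref{const} and \ref{free}, it suffices to show that $V_j$ is free over $B_j$, given that it is free over $B_{j-1}$.

Let $\O'=\O_{Y,p_j}/(\pi)$, a discrete valuation ring with uniformizer $\xi$. Let $L=\F_{p_j}/\pi\F_{p_j}$. This is a free $\O'$-module with $L/\xi L=V_j$. By the choice of the $s_i$, the element $x_i^r$ acts on $L$ as zero for $i\neq j$, and $x_j^r$ acts as $\xi$ times a non-zero scalar. In particular $L$ is a module over $\O'\otimes_kB_{j-1}$.

A $B_{j-1}$-basis of $V_j$ lifts to a generating set of $L$ over $\O'\otimes_kB_{j-1}$. Comparing ranks over $\O'$ shows that this set is a basis. So $\bar L=L/(x_1,\dots,x_{j-1})L$ is free over $\O'$, of rank $(\dim V_j)/r^{j-1}$. Then $x_j$ is injective on $\bar L$, and $x_j^r\bar L=\xi\bar L$. Therefore
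$$\dim V_j/(x_1,\dots,x_j)V_j=\dim\bar L/x_j\bar L=\frac1r\dim\bar L/\xi\bar L=\frac{\dim V_j}{r^j}.$$
Thus $V_j$ is generated over $B_j$ by $(\dim V_j)/\dim B_j$ elements, and so it is free.

For $j=d$ we find that $V_d$ is free over $B$. Its dimension is $nhr^d$, so its rank is $hn$.
\end{proof}

\section{Proof of the main theorem and applications}\label{sec5}

In this section $R$ denotes the ring attached to $\Lambda$ in Definition \ref{twist}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{ring} and \ref{domain}, $R$ is a positively graded Cohen--Macaulay domain of dimension two. Condition (3) says that $\Gamma$ has a representation of dimension $n$.

$(1)\implies(2)$: Complete the module.

$(2)\implies(3)$: Combine Proposition \ref{nec} with Proposition \ref{ideal}(2).

$(3)\implies(1)$: Let $E$ be a representation of $\Gamma$ of dimension $n$. By Proposition \ref{ideal}(1) and Proposition \ref{suff}, $N(M(E),\U)$ is an Ulrich module of rank $n$ for a general line bundle $\U$ of degree zero.

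Finally, $R$ has non-zero elements of degrees $r$ and $r+1$, since some $\tau_i$ has degree one. One of these degrees is odd, so Lemma \ref{gor} provides $R'$.
\end{proof}

\begin{chunk}\label{effective}
When $k$ is $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, presentations of $R$ and $R'$ can be computed from a presentation of $\Lambda$. Lemma \ref{pres} and Section \ref{sec3} are explicit. Points satisfying \eqref{order} are found by a finite search. The basis $(\tau_i)$ and the functions $s_i$ are found by linear algebra.

Since $\H^1(\O(G_i+H))=0$, the free $k[\theta_1,\theta_2]$-module $R$ has a basis in $R_{(0)}+R_{(1)}+R_{(2)}$. Such a basis and its multiplication table are computed in finitely many Riemann--Roch spaces. From these one computes the canonical module $\Hom_{k[\theta_1,\theta_2]}(R,k[\theta_1,\theta_2])$, a homogeneous embedding of it in $\m$, and the ring $R'$.
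\end{chunk}

\subsection{Undecidability}
Bridson and Wilton \cite[Theorem A]{bw} proved that no algorithm decides whether a finitely presented group has a proper subgroup of finite index, or equivalently a non-trivial finite quotient. We need the following consequence.

\begin{lem}\label{alg}
Let $k$ be $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$. No algorithm decides whether a finitely presented $k$-algebra has a non-zero representation.
\end{lem}

\begin{proof}
Let $G$ be a finitely presented group with generators $g_1,\dots,g_s$. Form $\Lambda$ by adjoining to the group algebra $kG$ non-commuting indeterminates $a_i,b_i,a_i',b_i'$, subject to the relation
$$\sum_{i=1}^s\big(a_i(g_i-1)b_i+a_i'(g_i-1)b_i'\big)=1 .$$
In a non-zero representation of $\Lambda$, some $g_i$ acts non-trivially. Finitely generated linear groups are residually finite by Malcev's theorem, so $G$ has a non-trivial finite quotient.

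Conversely, let $G$ have a finite quotient of order $n>1$. In the regular representation of this quotient, some $g_i$ acts as a permutation without fixed points. So $g_i-1$ has rank at least $\lceil n/2\rceil$. The identity matrix is a sum of two matrices of rank at most $\lceil n/2\rceil$, and each of them has the form $a(g_i-1)b$. Hence $\Lambda$ has a representation of dimension $n$. Now apply the theorem of Bridson and Wilton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undec}]
The first assertion follows from Theorem \ref{main}, \ref{effective} and Lemma \ref{alg}.

If $R'$ has an Ulrich module of rank $n$, then $\Lambda$ has a representation of dimension $n$, by Lemma \ref{gor}(2) and Theorem \ref{main}. So a computable bound for the least rank would give a computable bound for the least dimension of a non-zero representation of $\Lambda$, whenever there is one. The existence of a representation of a given dimension amounts to the solvability of a finite system of polynomial equations over $k$, which is decidable. This contradicts Lemma \ref{alg}.
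\end{proof}

\begin{rem}\label{higher}
Let $w$ be an indeterminate. If $N$ is Ulrich over $R'$, then $N[w]$, suitably localized, is Ulrich over $R'[w]$. If $N$ is Ulrich over $R'[w]$, then $N/wN$ is Ulrich over $R'$, since $w$ is part of a minimal reduction of the maximal ideal. Both operations preserve the rank. So Theorem \ref{undec} holds in each fixed dimension at least two.
\end{rem}

\subsection{Splitting, lim Ulrich sequences and change of characteristic}
The next three corollaries together prove Theorem \ref{apps}.

\begin{cor}\label{split}
One has $\Ext^1_{\Ul(R_\m)}(-,-)=0$ if and only if $\Lambda$ has no non-zero representation. So over $\overline{\mathbb Q}$ or $\overline{\mathbb F}_p$, the Ulrich split property is undecidable for Cohen--Macaulay domains of dimension two.
\end{cor}

\begin{proof}
If $\Lambda$ has no non-zero representation, then $\Ul(R_\m)=0$. Otherwise let $M=M(E)$ for a non-zero representation $E$ of $\Gamma$. Choose a line bundle $\U$ as in Proposition \ref{suff}, and a non-split extension $0\to\U\to\U'\to\U\to0$, which exists since $\H^1(C,\O_C)\neq0$. The bundle $\U'$ is indecomposable and also satisfies the hypothesis of Proposition \ref{suff}. The relevant groups $\H^1$ vanish, so we get an exact sequence of Ulrich modules
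$$0\to N(M,\U)\to N(M,\U')\to N(M,\U)\to0 .$$
The bundle $\E$ attached to the middle term in Step 1 of the proof of Proposition \ref{nec} is $\bigoplus_c\U'(G_c+H)$. For the outer terms it is a sum of line bundles. By the Krull--Schmidt theorem for vector bundles, the sequence does not split. The last assertion follows from \ref{effective} and Lemma \ref{alg}.
\end{proof}

In the last two corollaries we take the Weyl algebra
$$\Lambda=k\langle a_1,a_2\rangle/(a_2a_1-a_1a_2-1).$$
Taking traces shows that the dimension of any representation is zero in $k$.

\begin{cor}\label{lim}
Let $k$ have characteristic zero. Then $R$ has no non-zero Ulrich module. But for every $n\geq1$ it has a maximal Cohen--Macaulay module $N_n$ of rank $2n$ with $e(N_n)-\mu(N_n)\le c_0$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{main}. Consider the space of polynomials in one variable of degree less than $n$. Let $a_1$ act on it by truncated multiplication by the variable, and $a_2$ by differentiation. Then $a_2a_1-a_1a_2-1$ has rank one.

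Let $E$ be the sum of two copies of this space, with the square-zero operators $y_\sigma$ given by the matrices in the proof of Lemma \ref{pres}. They satisfy all the relations of $\Gamma$ but one, and that one has a value of rank one. So $\delta(M(E))\le1$ by Proposition \ref{ideal}(1). Take $N_n=N(M(E),\U)$ for a general line bundle $\U$ of degree zero, and apply Proposition \ref{suff}.
\end{proof}

\begin{cor}\label{charp}
There is a ring $\mathfrak o$, obtained from the ring of integers of a number field by inverting a positive integer, and a flat finitely generated graded $\mathfrak o$-algebra whose geometric fibres are positively graded Cohen--Macaulay domains of dimension two, with the following properties. The fibre over $\overline{\mathbb Q}$ has no non-zero Ulrich module. Each fibre over $\overline{\mathbb F}_p$ has Ulrich modules, and their least positive rank is $2p$.
\end{cor}

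\begin{proof}
Carry out the construction over $\overline{\mathbb Q}$. It involves finitely many data, namely $T$, $I$, the $\tau_i$, the curve $C$, the points $o,o',p_j$ and the functions $s_i$. These are defined over a suitable $\mathfrak o$. After inverting a further integer, the finitely many requirements on them hold in every geometric fibre.

The spaces $L(G_i+jH)$ then form projective $\mathfrak o$-modules compatible with base change. Indeed, their $\H^1$ vanishes on all fibres, except for the trivial bundle, where it has constant dimension. So Definition \ref{twist} gives a flat $\mathfrak o$-algebra whose geometric fibres are the rings of Theorem \ref{main} for the Weyl algebra.

In characteristic $p$ the dimension of a representation of the Weyl algebra is divisible by $p$, and $k[x]/(x^p)$ is a representation of dimension $p$. Theorem \ref{main} now gives both assertions.
\end{proof}

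\begin{rem}
The rings constructed here are not standard graded. Our method also does not give normal rings, because it relies on the common zero of the $s_i$ at $o$. We do not know whether the existence of Ulrich modules is decidable for normal surface singularities, or for standard graded rings of characteristic zero.
\end{rem}

\end{document}
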